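\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\cod}{\mathsf{cod}}
\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCC}{\widetilde{\mathbb{C}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\y}{\mathsf{y}}

\newcounter{steps}
\newcommand{\step}[2]{\refstepcounter{steps}\label{#1}\subsection*{Step~\thesteps. #2}}

\title{A short proof of the stability of exactness properties under the pro-completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

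\begin{document}

\maketitle

\begin{abstract}
Jacqmin and Janelidze proved that a large class of exactness properties, described by sketches, passes from a small finitely complete category to its pro-completion. We give a short proof of their theorem in its full generality, together with its coherence statement. The proof approximates a finite diagram of pro-objects by an explicit formula, which is functorial in the diagram and leaves a prescribed subdiagram unchanged. It needs only the Yoneda lemma and the commutation of filtered colimits with finite limits of sets. We also observe that a construction of Henry shows the hypothesis of finite completeness cannot be dropped, which answers a question of Johnstone.
\end{abstract}

\section*{Introduction}

The pro-completion of a category is obtained by freely adding cofiltered limits to it, as in the passage from finite sets to Stone spaces. For a small finitely complete category $\CC$, it is the category $\CCC=\Lex(\CC,\Set)^{\op}$. Since $\CCC$ has all limits and colimits, it is often easier to work in than $\CC$, and one wants to know which properties of $\CC$ remain available there.

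Answers were first found one property at a time: for regular categories in~\cite{barr}, for coregular ones in~\cite{DS}, for additive and abelian ones in~\cite{DS2}, and for extensive ones in~\cite{CPR}, among others. Jacqmin and Janelidze~\cite{JJ} unified these results in a single `stability theorem'. Informally, it reads as follows. Fix a diagram $F$ in $\CC$, and suppose that every extension of $F$ to a given finite category $\bA$ can be functorially extended further, subject to prescribed equations, finite limits and finite colimits. Then the same is true for the extensions of $F$ with values in $\CCC$.

The strategy of~\cite{JJ}, which follows that of the earlier special cases and which we keep, is to write a diagram $G\colon\bA\to\CCC$ as a cofiltered limit of diagrams in $\CC$, extend each of these, and pass to the limit. When $F$ is empty, such a presentation of $G$ is supplied by the `uniformity lemma' of Day and Street~\cite{DS}; see also Meyer~\cite{meyer} and Henry~\cite[Theorem~1.2]{henry}. In general this is not enough, because the hypothesis applies only to those approximations of $G$ which restrict to $F$. In~\cite{JJ}, the approximations are corrected by means of a right adjoint between two comma categories, built from Kan extensions and pullbacks. That adjunction takes up fifteen of the thirty steps of the proof, which is the only earlier proof of the general theorem known to us.

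Here we write down approximations that need no correction. Choose finitely many morphisms from a pro-object $P$ to objects of $\CC$ and finitely many relations between them, and take the limit of the resulting finite diagram in $\CC$. Two observations then do the work:
\begin{itemize}
\item If $P$ already lies in $\CC$, and we have chosen $1_P$ together with the relations $s\circ 1_P=s$, then this limit is $P$ itself. This keeps $F$ fixed.
\item The choices can be pulled back along any morphism, by precomposition. This one operation gives the action of $\bA$ on the approximations, the transition morphisms between them, and their functoriality in $G$.
\end{itemize}
No adjunction or Kan extension is needed, and the uniformity lemma is not assumed. No result of~\cite{JJ} is used.

The finite limits just described are dual to presentations by finitely many generators and relations. In this respect we adapt the classical proof that every module is a directed colimit of finitely presented ones. The idea of representing morphisms of pro-objects by strictly functorial changes of index is not new either; see the `strict representations' in~\cite[Sections~2 and~3.1]{isaksen}, which go back to Friedlander. Our contribution is to arrange the presentations so that they fix $F$ and are functorial in $G$ at the same time.

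Sections~\ref{sec sequents} and~\ref{sec theorem} recall the definitions and the statement. Section~\ref{sec prelim} collects the standard facts we need, and Section~\ref{sec proof} contains the proof. Section~\ref{sec coherence} shows that the extension procedure obtained for $\CCC$ can be made to agree with the given one on $\CC$. In the last section we discuss the hypotheses, including Johnstone's question of whether $\CC$ needs to have finite limits.

\section{The language of exactness properties}\label{sec sequents}

The definitions in this section are those of~\cite[Section~1]{JJ}, with slightly lighter notation.

\subsection{Sketches and structures}

A \emph{sketch} $\Z$ is a finite graph together with a set of conditions of the following kinds: that two parallel paths commute, that a given cone over a finite diagram is a limit, and that a given cocone under a finite diagram is a colimit. Finite diagrams are indexed by finite graphs. A \emph{subsketch} consists of a subgraph and some of the conditions expressible in it.

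A \emph{$\Z$-structure} in a category $\EE$ is a morphism of graphs $\Z\to\EE$ under which all the conditions become true. With natural transformations as morphisms, these structures form a category $\Z\EE$.

\subsection{Sequents and verifications}

An \emph{exactness sequent} $\alpha\vdash\beta$ is a pair of subsketch inclusions
$$\X\xrightarrow{\ \alpha\ }\A\xrightarrow{\ \beta\ }\B.$$
Let $F$ be an $\X$-structure in $\EE$. We write $\A_F\EE$ for the category whose objects are the $\A$-structures restricting to $F$, and whose morphisms are the natural transformations restricting to $1_F$. The category $\B_F\EE$ is defined in the same way. A \emph{functorial verification} of $\alpha\vdash\beta$ for $F$ is a functor $V\colon\A_F\EE\to\B_F\EE$ such that
$$V(G)|_\A=G\qquad\text{and}\qquad V(m)|_\A=m$$
for all objects $G$ and morphisms $m$ of $\A_F\EE$.

\subsection{Unconditional inclusions}\label{subsec unconditional}

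The inclusion $\alpha$ is \emph{unconditional of finite kind} if the graph of $\A$ underlies a finite category $\bA$, and the conditions of $\A$ are exactly those of $\X$ together with the commutativity conditions recording the composition and the identities of $\bA$. In this case, an object of $\A_F\EE$ is simply a functor $\bA\to\EE$ which agrees with $F$ on the subgraph $\X$.

\section{The stability theorem}\label{sec theorem}

Let $\CC$ be a small finitely complete category, and let $\CCC=\Lex(\CC,\Set)^{\op}$, where $\Lex(\CC,\Set)$ consists of the functors $\CC\to\Set$ preserving finite limits. We identify $\CC$ with a full subcategory of $\CCC$ through the Yoneda embedding $\y\colon C\mapsto\hom_\CC(C,-)$. By Lemma~\ref{lem classical}(\ref{preserve}) below, every structure in $\CC$ is also a structure in $\CCC$. We therefore write $F$ for the structure called $\y F$ in~\cite{JJ}.

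\begin{theorem}[{Jacqmin and Janelidze \cite[Theorem~2.2 and Section~5]{JJ}}]\label{thm main}
Let $\X\xrightarrow{\alpha}\A\xrightarrow{\beta}\B$ be an exactness sequent with $\alpha$ unconditional of finite kind, and let $F$ be an $\X$-structure in a small finitely complete category $\CC$. For every functorial verification
$$V\colon\A_F\CC\to\B_F\CC$$
there is a functorial verification
$$W\colon\A_F\CCC\to\B_F\CCC.$$
Moreover, $W$ can be chosen to agree with $V$ on $\A_F\CC$.
\end{theorem}

Taking $\X$ empty gives the statement for properties of the category $\CC$ itself \cite[Corollary~2.3]{JJ}. Reversing all arrows gives the statement for a small finitely cocomplete $\CC$ and its embedding in $\Lex(\CC^{\op},\Set)$ \cite[Theorem~2.4]{JJ}.

\section{Preliminaries for the proof}\label{sec prelim}

The two lemmas in this section are classical~\cite{AGV,GU}. We include their proofs for completeness.

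\subsection{The embedding of $\CC$ in $\CCC$}

By a \emph{coordinate} of an object $P$ of $\CCC$ we mean a morphism $s$ with domain $P$ whose codomain $\cod(s)$ lies in $\CC$. Since $\CC$ is small, the coordinates of $P$ form a set.

\begin{lemma}\label{lem classical}
Let $\CC$ be a small finitely complete category.
\begin{enumerate}[(i)]
\item\label{preserve} The inclusion $\CC\to\CCC$ preserves finite limits, and all colimits that exist in $\CC$.
\item\label{codense} Let $P,Q\in\CCC$. Suppose given $q_s\colon Q\to\cod(s)$ for each coordinate $s$ of $P$, such that $tq_s=q_{ts}$ for every morphism $t$ of $\CC$ with domain $\cod(s)$. Then there is a unique $q\colon Q\to P$ with $sq=q_s$ for all $s$.
\item\label{commute} Small cofiltered limits and finite colimits exist in $\CCC$ and commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The Yoneda lemma gives $\hom_{\CCC}(P,C)\cong P(C)$, naturally in $P\in\CCC$ and $C\in\CC$. As each $P$ preserves finite limits, so does the inclusion. The functor $C\mapsto\hom_\CC(C,-)$ sends colimits to pointwise limits, which are colimits in $\CCC$. This proves~(\ref{preserve}). Under the same isomorphism, the assignment $s\mapsto q_s$ in~(\ref{codense}) is a natural transformation $P\Rightarrow Q$, that is, a morphism $Q\to P$ of $\CCC$. Finally, filtered colimits commute with finite limits in $\Set$. Hence both are computed pointwise in $\Lex(\CC,\Set)$ and commute there, which is~(\ref{commute}).
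\end{proof}

\subsection{Inverse limits of structures}

An \emph{inverse system} is a diagram indexed by the opposite of a non-empty directed poset.

\begin{lemma}\label{lem limits}
Let $(H_i)$ be an inverse system of $\Z$-structures in $\CCC$. For each object $Z$ of $\Z$, choose a limiting cone $(\pi_{i,Z}\colon H(Z)\to H_i(Z))_i$. Then there is exactly one way to define $H$ on each arrow of $\Z$ so that all the $\pi_i$ are natural. This makes $H$ a $\Z$-structure and $(\pi_i)$ a limiting cone in $\Z\CCC$.
\end{lemma}

\begin{proof}
This is the usual pointwise limit of diagrams on a graph, so we only have to check the conditions of $\Z$. The commutativity conditions hold because limit projections are jointly monomorphic. The limit conditions hold because limits commute with limits. The colimit conditions hold by Lemma~\ref{lem classical}(\ref{commute}).
\end{proof}

\section{Proof of the stability theorem}\label{sec proof}

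We fix the data of Theorem~\ref{thm main}, and let $\bA$ be the finite category of Subsection~\ref{subsec unconditional}. Steps~\ref{step L} and~\ref{step tight} approximate a single object of $\CCC$. Steps~\ref{step atlas}--\ref{step limit} present each $G\in\A_F\CCC$ as the limit of an inverse system in $\A_F\CC$. Steps~\ref{step WG} and~\ref{step Wm} define $W$ by applying $V$ to this system. The last assertion of the theorem is proved in Section~\ref{sec coherence}.

\step{step L}{The functor $L$ and the natural transformation $\eta$}

A \emph{chart} is a triple $(P,S,T)$, where $P$ is an object of $\CCC$, $S$ is a finite set of coordinates of $P$, and $T$ is a finite set of morphisms of $\CC$. A \emph{morphism of charts} $(P,S,T)\to(P',S',T')$ is a morphism $f\colon P\to P'$ such that
$$S'f\subseteq S\qquad\text{and}\qquad T'\subseteq T,$$
where $S'f=\{sf\mid s\in S'\}$. Charts form a category under the composition of $\CCC$.

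A chart determines a finite diagram in $\CC$. It has one vertex for each $s\in S$, carrying the object $\cod(s)$. Whenever $t\in T$ and $s,ts\in S$, it has an arrow from the vertex $s$ to the vertex $ts$, carrying the morphism $t$. A cone over this diagram is thus a family $(q_s\colon Q\to\cod(s))_{s\in S}$ such that
\begin{equation}\label{eq cone}
tq_s=q_{ts}\qquad\text{whenever $t\in T$ and $s,ts\in S$.}
\end{equation}
Choose a limiting cone
$$\bigl(p_s\colon L(P,S,T)\to\cod(s)\bigr)_{s\in S}$$
in $\CC$. It is also limiting in $\CCC$, by Lemma~\ref{lem classical}(\ref{preserve}).

The family $(s)_{s\in S}$ satisfies~\eqref{eq cone}. For a morphism of charts $f$ as above, the family $(p_{sf})_{s\in S'}$ satisfies~\eqref{eq cone} for $(P',S',T')$. We may therefore define $\eta\colon P\to L(P,S,T)$ and $L(f)\colon L(P,S,T)\to L(P',S',T')$ by
\begin{equation}\label{eq L}
p_s\,\eta=s\quad(s\in S),\qquad\qquad p_s\,L(f)=p_{sf}\quad(s\in S').
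\end{equation}
Composing with the projections $p_s$ shows that $L$ is a functor from charts to $\CC$, and that
\begin{equation}\label{eq natural}
L(f)\,\eta=\eta f.
\end{equation}

\step{step tight}{Tight charts}

Call a chart $(P,S,T)$ \emph{tight} if $P\in\CC$ and $1_P\in S\subseteq T$. For such a chart, \eqref{eq cone} gives $q_s=s\,q_{1_P}$ for every $s\in S$. So every cone factors uniquely, by $q_{1_P}$, through the cone $(s)_{s\in S}$. The latter is therefore limiting, and we take it as our choice in Step~\ref{step L}. Then
\begin{equation}\label{eq tight}
L(P,S,T)=P,\qquad \eta=1_P,\qquad L(f)=f
\end{equation}
for all tight charts and all morphisms $f$ between them, the last equality by~\eqref{eq natural}.

\step{step atlas}{The directed set $I_G$}

Let $G\in\A_F\CCC$. An \emph{atlas} of $G$ is a family of charts $(G(A),S_A,T)$, one for each object $A$ of $\bA$ and all with the same $T$, such that:
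\begin{enumerate}[(a)]
\item\label{atlas a} $S_{A'}G(a)\subseteq S_A$ for each morphism $a\colon A\to A'$ of $\bA$;
\item\label{atlas b} the chart at each object $X$ of $\X$ is tight.
\end{enumerate}
We denote it by $\sigma=((S_A)_A,T)$, and order the set $I_G$ of atlases by componentwise inclusion.

\emph{Any finite sets $S^0_A$ of coordinates of the objects $G(A)$, and any finite set $T^0$ of morphisms of $\CC$, are contained in an atlas.} Indeed, first add $1_{F(X)}$ to $S^0_X$ for each object $X$ of $\X$, and then put
\begin{equation}\label{eq closure}
S_A=\bigcup_{a\colon A\to A'}S^0_{A'}\,G(a),\qquad\qquad T=T^0\cup\bigcup_{X\in\X}S_X.
\end{equation}
These sets are finite because $\bA$ is finite, and each $S_X$ consists of morphisms of $\CC$ because $G(X)=F(X)$ lies in $\CC$. Condition~(\ref{atlas a}) holds because $G$ is a functor, and~(\ref{atlas b}) holds by construction. In particular, $I_G$ is non-empty and directed.

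\step{step approx}{The $\A$-structures $G_\sigma$}

By~(\ref{atlas a}), an atlas $\sigma$ lifts $G$ to a functor from $\bA$ to charts. Composing this lift with $L$ gives a functor
$$G_\sigma\colon\bA\to\CC,\qquad G_\sigma(A)=L(G(A),S_A,T),$$
and by~\eqref{eq natural} a natural transformation $\eta_\sigma\colon G\to G_\sigma$. By~(\ref{atlas b}) and~\eqref{eq tight}, their restrictions to $\X$ are $F$ and $1_F$. Since $\alpha$ is unconditional of finite kind, it follows that $G_\sigma\in\A_F\CC$.

Now let $m\colon G\to G'$ be a morphism of $\A_F\CCC$, and let $\tau=((S'_A)_A,T')$ be an atlas of $G'$. Then
$$\tau m=((S'_Am_A)_A,T')$$
is an atlas of $G$: condition~(\ref{atlas a}) follows from the naturality of $m$, and~(\ref{atlas b}) from $m_X=1_{F(X)}$. For any atlas $\sigma\supseteq\tau m$ of $G$, the components of $m$ are morphisms from the charts of $\sigma$ to those of $\tau$. Applying $L$ to them gives a natural transformation
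$$L_{\sigma,\tau}(m)\colon G_\sigma\to G'_\tau,$$
which lies in $\A_F\CC$, again by~(\ref{atlas b}) and~\eqref{eq tight}. The functoriality of $L$ and equation~\eqref{eq natural} give
\begin{equation}\label{eq rules}
L_{\sigma,\sigma}(1)=1,\qquad
L_{\tau,\rho}(n)\,L_{\sigma,\tau}(m)=L_{\sigma,\rho}(nm),\qquad
L_{\sigma,\tau}(m)\,\eta_\sigma=\eta_\tau m
\end{equation}
whenever the left-hand sides are defined. In particular, the morphisms $L_{\sigma',\sigma}(1_G)$ for $\sigma'\supseteq\sigma$ make $(G_\sigma)_{\sigma\in I_G}$ an inverse system in $\A_F\CC$, and $(\eta_\sigma)$ is a cone over it.

\step{step limit}{$(\eta_\sigma)$ is a limiting cone at each object}

Fix an object $A$ of $\bA$ and a cone $(r_\sigma\colon Q\to G_\sigma(A))_{\sigma\in I_G}$ in $\CCC$. For a coordinate $s$ of $G(A)$, choose by Step~\ref{step atlas} an atlas $\sigma$ with $s\in S_A$, and put $q_s=p_sr_\sigma$. This does not depend on $\sigma$, because $I_G$ is directed and, by~\eqref{eq L}, the transition morphisms commute with the projections $p_s$.

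If $t$ is a morphism of $\CC$ with domain $\cod(s)$, then some atlas has $s,ts\in S_A$ and $t\in T$, whence $tq_s=q_{ts}$. By Lemma~\ref{lem classical}(\ref{codense}), there is a unique $q\colon Q\to G(A)$ with $sq=q_s$ for all $s$. By~\eqref{eq L}, these equations say that $p_s\,\eta_{\sigma,A}\,q=p_sr_\sigma$ for all $\sigma$ and all $s\in S_A$. Equivalently, $\eta_{\sigma,A}\,q=r_\sigma$ for all $\sigma$, as required.

\step{step WG}{The $\B$-structure $W(G)$}

Applying $V$ gives an inverse system of $\B$-structures $(V(G_\sigma))_{\sigma\in I_G}$, whose restriction to $\A$ is the system $(G_\sigma)$. Let
$$\bigl(\pi_\sigma\colon W(G)\to V(G_\sigma)\bigr)_{\sigma\in I_G}$$
be its limit in $\B\CCC$, formed as in Lemma~\ref{lem limits}. At each object $A$ of $\A$ we choose the limiting cone $(\eta_{\sigma,A})_\sigma$ of Step~\ref{step limit}. Since the $\eta_\sigma$ are natural, the uniqueness in that lemma gives
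$$W(G)|_\A=G\qquad\text{and}\qquad\pi_\sigma|_\A=\eta_\sigma.$$

\step{step Wm}{The morphism $W(m)$}

For $m\colon G\to G'$ in $\A_F\CCC$, define $W(m)\colon W(G)\to W(G')$ by
\begin{equation}\label{eq W}
\pi_\tau\,W(m)=V(L_{\sigma,\tau}(m))\,\pi_\sigma\qquad(\tau\in I_{G'},\ \sigma\supseteq\tau m).
\end{equation}
This is legitimate by the middle equation of~\eqref{eq rules}. Indeed, the right-hand side does not depend on $\sigma$, since $L_{\sigma,\tau}(m)=L_{\tau m,\tau}(m)L_{\sigma,\tau m}(1)$. It is a cone in $\tau$, since $L_{\tau',\tau}(1)L_{\sigma,\tau'}(m)=L_{\sigma,\tau}(m)$ for $\tau'\supseteq\tau$ and $\sigma\supseteq\tau'm$.

Taking $\sigma=\tau$ in~\eqref{eq W} shows that $W(1)=1$. For $n\colon G'\to G''$ and $\rho\in I_{G''}$, put $\tau=\rho n$ and $\sigma=\tau m$. Then
$$\pi_\rho\,W(n)\,W(m)=V(L_{\tau,\rho}(n))\,V(L_{\sigma,\tau}(m))\,\pi_\sigma=V(L_{\sigma,\rho}(nm))\,\pi_\sigma=\pi_\rho\,W(nm),$$
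so $W$ is a functor. Finally, restricting~\eqref{eq W} to $\A$ gives
$$\eta_\tau\,(W(m)|_\A)=L_{\sigma,\tau}(m)\,\eta_\sigma=\eta_\tau m$$
for all $\tau$, so $W(m)|_\A=m$ by Step~\ref{step limit}. Hence $W$ takes its values in $\B_F\CCC$ and is a functorial verification.\qed

\section{Coherence}\label{sec coherence}

It remains to choose the limits in Step~\ref{step WG} so that $W$ extends $V$. Let $G\in\A_F\CC$. Each $\eta_\sigma$ is then a morphism of $\A_F\CC$, so we have a cone
$$\bigl(V(\eta_\sigma)\colon V(G)\to V(G_\sigma)\bigr)_{\sigma\in I_G}$$
restricting to $(\eta_\sigma)$ on $\A$. Since every $G(A)$ lies in $\CC$, the construction~\eqref{eq closure} can be carried out with all objects of $\bA$ in place of those of $\X$. Thus every atlas is contained in one whose charts are all tight. For such an atlas, $\eta_\sigma$ is an identity by~\eqref{eq tight}, and hence so is $V(\eta_\sigma)$. A cone over an inverse system whose legs are identities on a cofinal set of indices is limiting. This applies at each object of $\B$, so in Step~\ref{step WG} we may take $W(G)=V(G)$ and $\pi_\sigma=V(\eta_\sigma)$.

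With these choices, let $m$ be a morphism of $\A_F\CC$. Applying $V$ to the last equation of~\eqref{eq rules} shows that $V(m)$ satisfies~\eqref{eq W}. Therefore $W(m)=V(m)$, and Theorem~\ref{thm main} is proved.\qed

\section{Concluding remarks}

\subsection{Infinite shapes}

In Section~\ref{sec proof}, the finiteness of $\bA$ serves only to make the sets~\eqref{eq closure} finite. Suppose that $\X$ is finite, but that $\bA$ is merely a small category with finite hom-sets. These sets are then still finite, provided that all but finitely many $S^0_A$ are empty. This is enough for Step~\ref{step limit} and for $I_G$ to be non-empty, and $I_G$ remains directed because the union of two atlases is an atlas. Lemma~\ref{lem limits} needs only that each individual condition be finite. So the existence of $W$ also holds for such an $\bA$, with $\B$ based on any small graph. This covers, for instance, functorial constructions on simplicial objects. We make no claim about coherence in this generality.

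\subsection{The hypothesis of finite limits}

Johnstone asked whether the stability theorem holds for an arbitrary small category $\CC$, with its pro-completion in place of $\Lex(\CC,\Set)^{\op}$; see~\cite[Subsection~6.6]{JJ}. It does not, even when $\X$ is empty. The category below is the dual of an instance of Henry's construction~\cite[Sections~3.1 and~3.2]{henry}, which grew out of an example of Wieland. Henry used it to show that finite diagrams of ind-objects need not be filtered colimits of diagrams in the original category. We only add the choice of sequent.

Let $\bA$ be the group $\{1,e\}$ of order two, seen as a one-object category. Let $\A$ be the sketch recording its composition and identity, and let $\B$ be $\A$ with the further condition $e=1$. The inclusion $\varnothing\to\A$ is unconditional of finite kind. The sequent $\varnothing\to\A\to\B$ has a functorial verification in a category exactly when every involution in that category is an identity.

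Let $\CC$ have the natural numbers as objects, with
$$\hom_\CC(i,j)=\begin{cases}\mathbb{Z}/2&\text{if }i>j,\\ \{0\}&\text{if }i=j,\\ \varnothing&\text{if }i<j,\end{cases}$$
and with addition modulo $2$ as composition. All endomorphisms of $\CC$ are identities, so the sequent has a functorial verification in $\CC$.

The pro-completion of $\CC$ is the opposite of the category of filtered colimits of representable functors $\CC\to\Set$. Let $P$ be the colimit of the functors $\hom_\CC(i,-)$ along the morphisms $0\colon i+1\to i$. Then $P(j)=\mathbb{Z}/2$ for every $j$, and the morphisms of $\CC$ act by translations. Translation by $1$ is therefore a natural involution of $P$ different from the identity. Hence the sequent has no functorial verification in the pro-completion of $\CC$.

\end{document}
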